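# Short proofs of the treewidth and clique bounds for longest cycle transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez proved that the longest cycles of a 2-connected graph can all be met by $k-1$ vertices if the graph is a partial $k$-tree, and by $\max\{1,\omega-3\}$ vertices if it is chordal with clique number $\omega$. We give short, self-contained proofs of both theorems. For chordal graphs, one extremal choice replaces the original case analysis. One more paragraph gives the bound $\lfloor\omega/2\rfloor$, which improves the bound $2\lceil\omega/3\rceil$ of Harvey and Payne.

## 1. Introduction

Graphs are finite and simple. A *transversal* of a 2-connected graph $G$ is a set of vertices that meets every longest cycle. Let $\operatorname{lct}(G)$ be the minimum size of a transversal, and let $\omega=\omega(G)$ be the clique number. The main results of Gutiérrez [4] are the following.

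**Theorem 1.** *If $G$ is a 2-connected partial $k$-tree, then $\operatorname{lct}(G)\le k-1$.*

**Theorem 2.** *If $G$ is a 2-connected chordal graph, then $\operatorname{lct}(G)\le\max\{1,\omega-3\}$.*

### Previous results

The Helly property of subtrees gives the weaker bounds $k+1$ and $\omega$; see Rautenbach and Sereni [8] and also [4]. For $k=3$, Gutiérrez [5] improved Theorem 1 to $\operatorname{lct}(G)=1$ by a separate argument, which we neither use nor reprove.

For chordal graphs, Harvey and Payne [6] obtained $\operatorname{lct}(G)\le2\lceil\omega/3\rceil$ by adapting their proof of a bound for longest paths. This is stronger than Theorem 2 for $\omega=12$ and $\omega\ge14$, but weaker for $\omega\le8$ and $\omega=10$. Long, Milans and Wigal [7] proved $\operatorname{lct}(G)\le4(1+\lfloor\log_2 n\rfloor)$ for 2-connected chordal graphs on $n$ vertices. I know of no proofs of Theorems 1 and 2 at full strength other than Gutiérrez's.

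### What is new

We give simpler proofs of both theorems.

The proofs in [4] construct an *attractor* at each bag of a tree decomposition. This is a longest cycle subject to a condition on all longest cycles that meet the bag in the same vertices. For Theorem 2, the construction requires counting "breaking vertices" over the triangles of a clique, followed by separate case analyses for cliques of size four and of size at least five. Three more cases then compare the attractors at adjacent bags.

We need none of these steps. For Theorem 1, we find a bag that meets every longest cycle at least twice and compare two cycles there. For Theorem 2, we choose at each bag a longest *ear*, that is, a longest path meeting the bag exactly in its two ends. Any longest cycle that avoided our transversal could be lengthened by substituting one of these ears for one of its own.

The same argument gives a bound that appears to be new.

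**Theorem 3.** *If $G$ is a 2-connected chordal graph, then $\operatorname{lct}(G)\le\lfloor\omega/2\rfloor$.*

This improves the bound of [6] for every $\omega$, and improves Theorem 2 for every $\omega\ge7$. It is not used in the proofs of Theorems 1 and 2.

**Credit for ideas.** The lemmas in Section 2 are standard, and we prove them for completeness. The pointing argument in Lemma 5 is also used in [4] and [6]. Replacing a piece of a cycle by a longest path with prescribed attachments is an idea used in [7]. The exchange at the end of the proof of Theorem 3 is from [6]. The main new step is to let longest ears, rather than cycles, do the pointing.

## 2. Three elementary lemmas

Throughout, $G$ is 2-connected and $L$ is the length of its longest cycles. We write $e(F)$ for the number of edges of a subgraph $F$. When intersecting a subgraph with a vertex set, we identify it with its own vertex set. We write $N(H)$ for the set of vertices outside $H$ that have a neighbour in $H$.

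For $X\subseteq V(G)$, an *$X$-ear* is a path with two distinct ends in $X$ and no other vertex in $X$. It may be a single edge. A cycle that meets $X$ at least twice is divided by $X$ into $X$-ears.

**Lemma 4.** *If $|X|\ge2$ and some longest cycle $C$ meets $X$ at most once, then some $X$-ear is longer than $L/2$. Consequently, any two longest cycles share at least two vertices.*

*Proof.* There are two disjoint paths from $C$ to $X$, each meeting $C$ only in its first vertex and $X$ only in its last. If $C\cap X=\emptyset$, this is Menger's theorem. If $C\cap X=\{v\}$, take the trivial path $v$ and a shortest path from $C-v$ to $X\setminus\{v\}$ in $G-v$. At least one of the two paths has an edge, so joining them by the longer arc of $C$ gives an $X$-ear longer than $L/2$.

If $X$ were the vertex set of a longest cycle $D$, this ear and the longer arc of $D$ between its ends would form a cycle longer than $L$. ∎

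A *tree decomposition* of $G$ assigns a *bag* $B_t\subseteq V(G)$ to each node $t$ of a tree $T$, so that each edge of $G$ lies in some bag and the nodes whose bags contain any given vertex form a nonempty subtree. We use two textbook facts (see also [2, Chapter 12]):

- A partial $k$-tree has a tree decomposition whose bags have size at most $k+1$ [1].
- A chordal graph has a tree decomposition whose bags are cliques [3].

By contracting edges of $T$, we always assume that no bag is contained in an adjacent bag.

**Lemma 5.**

(a) *If $B$ is a bag and $H$ is a component of $G-B$, then $N(H)$ is a proper subset of $B$.*

(b) *Suppose that a component $H_B$ of $G-B$ is chosen for every bag $B$. Then there are adjacent bags $B,B'$ such that $H_B$ and $H_{B'}$ are distinct components of $G-(B\cap B')$.*

*Proof.* Let $H$ be a component of $G-B_t$. As $H$ is connected, the nodes whose bags meet $H$ lie in one component of $T-t$. Let $t'$ be the neighbour of $t$ in that component, and say that $H$ *points* from $t$ to $t'$. Each vertex of $N(H)$ lies in $B_t$ and in a bag that meets $H$, and hence in $B_{t'}$. Thus
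$$N(H)\subseteq B_t\cap B_{t'}\subsetneq B_t .$$
This proves (a), and shows that $H$ is a component of $G-(B_t\cap B_{t'})$.

For (b), since $T$ has more nodes than edges, two of the chosen components point along the same edge in opposite directions. They are distinct, because the bags that meet them lie on opposite sides of this edge. ∎

**Lemma 6.** *Let $F$ be a union of one or more disjoint paths of positive length, all of whose ends lie in one clique. Then $e(F)<L$.*

*Proof.* This is clear if $F$ is a single edge. Otherwise, adding edges of the clique links the paths into a cycle with more than $e(F)$ edges. ∎

## 3. Proof of Theorem 1

Take a tree decomposition with bags of size at most $k+1$.

**Step 1: some bag meets every longest cycle at least twice.** Otherwise, choose for each bag $B$ a longest cycle $C_B$ with $|C_B\cap B|\le1$. Then $C_B-B$ is nonempty and connected, so it lies in a component $H_B$ of $G-B$, and $V(C_B)\subseteq V(H_B)\cup N(H_B)$. For the bags $B,B'$ given by Lemma 5(b), the cycles $C_B$ and $C_{B'}$ can meet only in $B\cap B'$. They therefore share at most one vertex, contrary to Lemma 4.

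**Step 2: if $B$ is such a bag, then $\operatorname{lct}(G)\le|B|-2$.** Suppose not. Then for every two-element set $Z\subseteq B$, some longest cycle avoids $B\setminus Z$, and so meets $B$ exactly in $Z$. This cycle consists of two $B$-ears. Hence it meets one or two components $H$ of $G-B$, and each of them satisfies $Z\subseteq N(H)$.

Let $C$ be one such cycle, and let $H_1,H_2$ be the components it meets, where possibly $H_1=H_2$. By Lemma 5(a), choose $x_i\in B\setminus N(H_i)$ for $i=1,2$. Since $C\cap B\subseteq N(H_1)$, the vertex $x_1$ is not on $C$.

Now let $D$ be such a cycle for a two-element set $Z$ containing $x_1$ and $x_2$. Since $Z\not\subseteq N(H_i)$, the cycle $D$ avoids both $H_1$ and $H_2$. So $C$ and $D$ can meet only in the single vertex of $Z\setminus\{x_1\}$, contrary to Lemma 4.

Thus $\operatorname{lct}(G)\le|B|-2\le k-1$. ∎

## 4. Proof of Theorem 2

If $G$ is complete, then $\operatorname{lct}(G)=1$, so assume that it is not. Take a tree decomposition whose bags are cliques.

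For each bag $K$, choose a longest $K$-ear. By Lemma 5(a) and 2-connectivity, a component of $G-K$ has at least two neighbours in $K$, so this ear has nonempty interior. Apply Lemma 5(b) to the components containing these interiors. We obtain adjacent bags $K,K'$, a longest $K$-ear $P$, and a longest $K'$-ear $P'$ such that, with $S=K\cap K'$:

- the interiors of $P$ and $P'$ lie in distinct components $H$ and $H'$ of $G-S$;
- $H$ is disjoint from $K$, and $H'$ is disjoint from $K'$.

In particular, the ends of $P$ and $P'$ lie in $S$. Also $|S|\le\omega-1$, since $S\subsetneq K$.

By symmetry, assume $e(P)\le e(P')$. The union $P\cup P'$ is a cycle, a path, or two disjoint paths. Hence $e(P)+e(P')\le L$, by Lemma 6 in the last two cases. So no $K$-ear is longer than $L/2$, and by Lemma 4 every longest cycle meets $K$ at least twice.

**Claim.** *Let $X\subseteq S$ contain an end of $P$ and an end of $P'$. Then every longest cycle $C$ that avoids $X$ meets both $H$ and $H'$.*

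*Proof.* Otherwise $C$ avoids the interior of some $Q\in\{P,P'\}$. Let $a,b$ be the ends of $Q$, with $a\in X$, so that $a$ is not on $C$.

Delete from $C$ the edges and interior of one of its $K$-ears, choosing an ear that ends at $b$ if $b$ is on $C$. What remains is a path $R$ with two distinct ends in $K$. The deleted ear has length at most $e(P)\le e(Q)$, so $e(R)+e(Q)\ge L$. But $R$ and $Q$ are either disjoint or share only their common end $b$. So $R\cup Q$ contradicts Lemma 6. ∎

Choose $X\subseteq S$ of size $\max\{1,|S|-2\}$ containing an end of $P$ and an end of $P'$. This is possible because $P$ and $P'$ have a common end when $|S|\le3$.

Suppose that a longest cycle $C$ avoids $X$. Then $C$ meets $S$ at most twice, and by the Claim it meets both $H$ and $H'$. So $C$ consists of two $S$-ears $A$ and $A'$, with interiors in $H$ and $H'$ respectively. As $A$ is also a $K$-ear,
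$$e(P)+e(A')\ \ge\ e(A)+e(A')\ =\ L .$$
The paths $P$ and $A'$ can share only ends, and one end of $P$ is not on $C$. So $P\cup A'$ is a path or two disjoint paths, with all ends in $S$. This contradicts Lemma 6.

Hence $X$ is a transversal, and $|X|\le\max\{1,\omega-3\}$. ∎

## 5. Proof of Theorem 3

If $G$ is complete, then $\omega\ge3$ and the result is clear. Otherwise, keep the notation of Section 4. List the vertices of $S$ so that the two ends of $P$ are consecutive and the two ends of $P'$ are consecutive. Let $X$ and $Y$ consist of the vertices in odd and even positions, respectively. Both sets satisfy the hypothesis of the Claim, and both have size at most $\lceil|S|/2\rceil\le\lfloor\omega/2\rfloor$. We show that one of them is a transversal.

Otherwise, there are longest cycles $C$ avoiding $X$ and $D$ avoiding $Y$. They have no common vertex in $S$. Let $C_1$ be the subgraph formed by the edges of $C$ with an end in $H$, and let $C_2$ be formed by the other edges of $C$. Define $D_1$ and $D_2$ in the same way. By the Claim, all four subgraphs are nonempty, so each is a union of disjoint paths with ends in $N(H)\subseteq S$.

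A common vertex of $C_1$ and $D_2$ would lie in $S$, so these two subgraphs are disjoint. Likewise $D_1$ and $C_2$ are disjoint. Lemma 6 now gives
$$2L\ =\ e(C_1\cup D_2)+e(D_1\cup C_2)\ <\ 2L,$$
a contradiction. ∎
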